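# Time machines with a compactly determined Cauchy horizon accelerate free particles without bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** A laboratory-made time machine is usually modelled by a spacetime whose Cauchy horizon is compactly generated or compactly determined. Krasnikov showed that a horizon of the second kind is preceded by a photon which keeps returning to the same place and whose energy does not decay too fast. We show that the energy of a suitable free particle actually diverges. No energy condition, symmetry or smoothness of the horizon is assumed. There are three results.

1) Every horizon of either kind is preceded by an imprisoned causal geodesic whose energy tends to infinity at least as the inverse of the time left to the horizon. This rate is sharp.

2) If the horizon is reached in bounded proper time, the particle can be taken to be a photon, and its blueshift is exponential. Photons of unbounded energy also appear near every isolated closed generator, even one with no boost.

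3) The blueshift need not be exponential in general. There is a time machine with a compact horizon in which all causal geodesics imprisoned before the horizon are future complete.

## 1 Introduction and discussion

The classical argument against time machines is that radiation circulating in a nascent machine is blueshifted on every round [2, 3]. It is normally made for a horizon containing a *fountain*, a closed generator, whose tangent vector comes back boosted. However, the boost may vanish, and a horizon need not contain a fountain at all [8]. Is the divergence of energy a feature of special models, or of time machines as such?

**1. Example.** Take the product of the Misner space and a flat torus,
$$ds^2=-2\,dt\,d\psi-t\,d\psi^2+dy^2+dz^2,$$
with $\psi,y,z$ periodic. The horizon is $t=0$. The momenta $p_\psi,p_y,p_z$ of a free particle of mass $m$ are conserved, and
$$tp_t^2-2p_tp_\psi+p_y^2+p_z^2=-m^2.$$
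Hence $p_t=O(1/|t|)$ on every causal geodesic. The photons with $p_t=2p_\psi/t$ attain this rate.

We shall see that *every* compactly determined horizon accelerates some particle at least this fast.

**Terminology and conventions.** Spacetimes are smooth and four-dimensional, with signature $(-,+,+,+)$. As in [1], let $M^{\rm in}$ be the complement of the closure of the future of the causality violating set. An inextendible spacetime $M$ is a *time machine* if it violates causality and $M^{\rm in}$ is globally hyperbolic. Its horizon is $\mathcal H=\operatorname{Bd}M^{\rm in}$. We fix a smooth spacelike Cauchy surface $\mathcal S$ of $M^{\rm in}$ [11].

Let $\tau$ be a smooth future directed unit timelike field and $\Phi_t$ its local flow. Norms and balls refer to the Riemannian metric $g^R=g+2\tau^\flat\otimes\tau^\flat$. Causal curves are parametrized by $l$, defined by $g(\gamma',\tau)=-1$, which is comparable with $g^R$-length. On a geodesic a dot denotes the derivative in an affine parameter $s$, and $g(\dot\gamma,\dot\gamma)=-m^2$. The *energy* and the *time left to the horizon* are
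$$\varepsilon=-g(\dot\gamma,\tau)=\frac{dl}{ds},\qquad \rho(x)=\sup\{t\le1:\ \Phi_t(x)\in M^{\rm in}\}.$$

We use the following standard facts [1, 5, 12].

* **(A)** $M^{\rm in}$ is an open past set, and $\mathcal H$ is a closed achronal topological hypersurface. Each point of $\mathcal H$ is the future end of a *generator*, a past inextendible null geodesic in $\mathcal H$. Every causal curve in $\mathcal H$ is an unbroken null geodesic and is part of a generator.
* **(B)** $\mathcal H\subset I^+(\mathcal S)$. If $Q\subset M^{\rm in}$ is compact, then $J^+(\mathcal S)\cap J^-(Q)$ is a compact subset of $M^{\rm in}$. Causal curves joining two given compact subsets of $M^{\rm in}$ have bounded $l$-length.

The horizon is *compactly generated* [2] if all generators are totally past imprisoned in one compact set. It is *compactly determined* [1] if $\overline{J^-(\mathcal U)}\cap J^+(\mathcal S)$ is compact for some nonempty open $\mathcal U\subset\mathcal H$. We need the latter property at one point only.

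**2. Definition.** A point $p\in\mathcal H$ is *compactly determined* if
$$\mathcal L_p=\overline{I^-(p)}\cap J^+(\mathcal S)$$
is compact. Its *age* $T\le\infty$ is the supremum of the proper lengths of timelike curves from $\mathcal S$ to $p$. A causal geodesic is *captured* if it is future inextendible in $M$, lies in $M^{\rm in}$, and lies in a compact subset of $M$.

The compactness of $\mathcal L_p$ does not depend on the Cauchy surface. Indeed, $\mathcal L_p$ is closed, and the part of $\overline{I^-(p)}$ below $\mathcal S$ lies in $J^-(\mathcal L_p\cap\mathcal S)$, so (B) applies. Also by (B), a captured geodesic accumulates only on $\mathcal H$, and so $\rho\to0$ along it.

Extending his result on wormholes [4], Krasnikov proved [1, propositions 5 and 9] that every compactly determined horizon is preceded by a captured null geodesic with
$$\sup_{l_0}\ \frac1{\varepsilon(l_0)}\sum_{k\ge0}\ \max_{[l_0+k,\,l_0+k+1]}\varepsilon=\infty .\tag{1}$$
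To my knowledge this is still the best general statement about the energy of particles. (The theorems of Kay, Radzikowski and Wald [9] concern quantum fields.) But (1) is satisfied by $\varepsilon=(1+l)^{-2}$, for which the energy tends to zero and its sum over all passages is finite. Our main result gives actual growth.

**3. Theorem.** *If $p\in\mathcal H$ is compactly determined, then $\mathcal L_p$ contains a captured geodesic on which, for some $c>0$,*
$$\varepsilon\ge \frac c\rho\to\infty\qquad\text{and}\qquad\int^\infty\frac{dl}{\varepsilon^{3}}<\infty .\tag{2}$$

*(a) If $T<\infty$, it can be chosen null. Moreover, there are $c,\kappa>0$ such that on every causal geodesic segment in $\mathcal L_p$*
$$\varepsilon(l_2)\ge c\,e^{\kappa(l_2-l_1)}\varepsilon(l_1),\qquad l_1\le l_2 .\tag{3}$$

*(b) If $T=\infty$, it can be chosen timelike and normal to $\mathcal S$.*

Thus a single particle visits every neighbourhood of some point of the horizon infinitely often, and its energy tends to infinity. By Hölder's inequality the sum of the first $k$ terms in (1) grows, for this particle, at least as $k^{4/3}$. Example 1 shows that the rate $1/\rho$ cannot be improved.

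In case (b) the particle is massive. To obtain a photon there too, we need some information about the generators.

**4. Definition.** Let $K\subset\mathcal H$ be a nonempty compact union of null geodesics inextendible in both directions. It is *isolated* if every inextendible null geodesic contained in some fixed neighbourhood of $K$ in $\mathcal H$ lies in $K$. It *circulates* if there is a continuous $\psi:K\to\mathbb R/\mathbb Z$ which strictly increases along each of its geodesics.

A fountain from which the neighbouring generators spiral away has both properties, whatever its boost.

**5. Theorem.** *A captured null geodesic with unbounded energy exists in each of the following cases:*

*(a) some future inextendible generator stays in a compact set and has $\limsup l^{-1}\ln\varepsilon>0$;*

*(b) $\mathcal H$ contains an isolated circulating set.*

The two cases are propositions 11 and 13. I do not know whether a *photon* of unbounded energy exists when $T=\infty$ and neither case applies. All statements concern test particles.

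Two further results delimit these theorems. Proposition 6 shows that compactly generated horizons are compactly determined, a question left open in [1]. It supplements Minguzzi's closely related theorem [7] that they are compactly constructed in the sense of Ori. Proposition 14 shows that when $T=\infty$ all captured geodesics may be complete, so that none is blueshifted exponentially. This contrasts with Lorentzian tori, where light rays spiralling onto a closed one force incompleteness [10].

## 2 Causal geodesics in the horizon's past

### 2.1 Compactly generated horizons

A past directed causal curve that stays close to the horizon must imitate a generator. It therefore cannot go far before it sinks into $M^{\rm in}$.

**6. Proposition.** *If $\mathcal H$ is compactly generated, then $\overline{J^-(C)}\cap J^+(\mathcal S)$ is compact for every compact $C\subset\mathcal H$.*

*Proof.* In this proof only, parametrize curves by arc length in a complete Riemannian metric. Let $G\subset M$ be a compact set whose interior contains $C$ and the set imprisoning the generators. Let compact sets $Q_j\subset\operatorname{Int}Q_{j+1}$ exhaust $M^{\rm in}$.

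We claim that for some $j$ every past inextendible causal curve issuing from $G\cap\overline{M^{\rm in}}$ either meets $Q_j$ at a parameter in $[0,j]$, or meets $G$ at a parameter in $[1,j]$. Otherwise there is a counterexample for each $j$. A limit curve of these lies in $\overline{M^{\rm in}}$ and avoids $M^{\rm in}$, so it is a generator. After parameter $1$ it avoids $\operatorname{Int}G$, which is impossible.

Applying the claim repeatedly, we see that a past directed causal curve from $C$ stays in the compact $j$-neighbourhood $G'$ of $G$ as long as it has not met $Q_j$. Hence $J^-(C)\subset G'\cup J^-(Q_j)$. By (B) the right side is closed in $M$, and its part in $J^+(\mathcal S)$ is precompact. $\square$

So Theorem 3 applies at every point of a compactly generated horizon. Also, by [1, proposition 6], a compactly determined horizon is *forced*: $M^{\rm in}$ has no globally hyperbolic maximal extension. The same now follows for compactly generated horizons.

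### 2.2 Deformation of geodesics

We shall shift geodesics along $\tau$. This device goes back to [5, lemma 8.5.5] and is used in [1, 6]. A profile like (6) below appears in [5, 6] for incomplete geodesics. We need a quantitative version that covers all causal geodesics.

Fix a compact $Q\subset M$ and consider causal geodesics in $Q$. The function
$$k\equiv(\ln\varepsilon)'=-g(\gamma',\nabla_{\gamma'}\tau)$$
depends only on $\gamma'$. So for a constant $A\ge1$
$$|k|\le A,\qquad\Bigl|\frac d{ds}\,\frac1\varepsilon\Bigr|\le A .\tag{4}$$

**7. Lemma.** *There are $f_0\in(0,1)$ and $B\ge A/f_0$ with the following property. If $\phi(s)$ is smooth and $|\phi/\varepsilon|\le f_0$, then the curve $\lambda(s)=\Phi_{\phi/\varepsilon}\gamma(s)$ satisfies*
$$g(\dot\lambda,\dot\lambda)\le-m^2-2\dot\phi+B\phi^2.\tag{5}$$
*It is future directed wherever the right side is negative.*

*Proof.* Put $t=\phi/\varepsilon$ and $g_t=\Phi_t^*g$. Uniformly on $Q$, for small $t$,
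$$g_t(\tau,\tau)=-1,\qquad g_t(\gamma',\tau)=-1+O(t),\qquad g_t(\gamma',\gamma')=-\frac{m^2}{\varepsilon^2}-2kt+O(t^2).$$
Since $\lambda'=d\Phi_t(\gamma'+t'\tau)$,
$$g(\lambda',\lambda')=-\frac{m^2}{\varepsilon^2}-2(t'+kt)+O(t^2)+O(t)\,t'-t'^2 .$$
The last three terms together are at most $Bt^2$ for large $B$. Multiplying by $\varepsilon^2$ and using $\varepsilon^2(t'+kt)=\dot\phi$ gives (5).

If the right side of (5) is negative, then $t'>-\frac12-A|t|$, because $m\le\varepsilon$. Hence $g(\lambda',\tau)=-1+O(t)-t'<0$ when $f_0$ is small. $\square$

We use two choices of $\phi$. First, normalize $s=0$ and $\varepsilon=1$ at $l=0$, and for $0<\delta\le f_0$ define the *delayed copy*
$$\gamma^\delta=\Phi_{-f}\,\gamma,\qquad f=\frac{\delta}{\varepsilon\,(1+B\delta s)} .\tag{6}$$
By (4), $1/\varepsilon\le1+As$, so $f\le\max(\delta,A/B)\le f_0$. Here $\phi=-\varepsilon f$ obeys $\dot\phi=B\phi^2$, and the right side of (5) is at most $-B\phi^2$. Thus $\gamma^\delta$ is timelike, and
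$$\text{proper length of }\gamma^\delta|_{[0,s]}\ \ge\ B^{-1/2}\ln(1+B\delta s).\tag{7}$$

Second, let $m=1$, so that $\varepsilon\geq1$, and put $c_*=\min(f_0,1/(4B))$. Take $\phi$ linear with slope $-c_*$ on a unit interval, vanishing at one end. This gives
$$\gamma(s-1)\ll\Phi_{-c_*/\varepsilon}\gamma(s),\qquad\Phi_{c_*/\varepsilon}\gamma(s)\ll\gamma(s+1),\tag{8}$$
each relation holding whenever the corresponding unit segment lies in $Q$.

**8. Remark.** The estimate (1) can already be strengthened: *every* captured geodesic has $\varepsilon\ge e^{-o(l)}$. Indeed, if $f\not\to0$, then $\gamma^\delta$ returns to a compact subset of $M^{\rm in}$ at arbitrarily large $l$. Its own $l$-length $\int(1+O(f)-f')\,dl$ is unbounded, contrary to (B). So $(\ln(1+B\delta s))'=Bf\to0$, and $1/\varepsilon\le1+As\le e^{o(l)}$. If (1) failed, $\int_l^\infty\varepsilon$ would decay exponentially, which this bound excludes.

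The second tool is local.

**9. Lemma.** *For each sufficiently small $a>0$ there is $C$ such that the following holds for every causal geodesic segment $\gamma|_{[l,l+a]}$ in $Q$ with $\varepsilon\ge2m$.*

*(i) If $Z\in T_{\gamma(l)}M$ and $g(\gamma',Z)>C|Z|^2$, then $\exp Z\ll\gamma(l+a)$.*

*(ii) Let $0<f\le1/C$. Let $D(l,f)$ be the set of inner points of timelike curves which run from $\Phi_{-f}\gamma(l)$ to $\gamma(l+a)$ inside the ball of radius $3a$ about $\gamma(l)$. Then $\operatorname{vol}D(l,f)\ge f^2/C$.*

*Proof.* The world function $\sigma(x,y)=\frac12g(\exp_x^{-1}y,\exp_x^{-1}y)$ is smooth near the diagonal, and its gradient in $x$ is $-\exp_x^{-1}y$. Let $Z_1,Z_2$ be small vectors at $\gamma(l_1),\gamma(l_2)$, where $a/3\le l_2-l_1\le a$. Since $\sigma(\gamma(l_1),\gamma(l_2))\le0$, Taylor's formula gives
$$\sigma(\exp Z_1,\exp Z_2)\le-b_1\,g(\gamma',Z_1)+b_2\,g(\gamma',Z_2)+O(|Z_1|^2+|Z_2|^2),$$
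with $b_i\in[a/6,2a]$. When the right side is negative, the two points are joined by a short future directed timelike geodesic. Taking $Z_2=0$ proves (i), since the hypothesis forces $|Z|<\sqrt2/C$.

For (ii), take $l'\in[l+a/3,\,l+2a/3]$ and a vector $Z$ at $\gamma(l')$ which is $g^R$-orthogonal to $\gamma'$ and satisfies
$$C'|Z|^2<g(\gamma',Z)<f/C' .$$
We have $\Phi_{-f}\gamma(l)=\exp Z_1$ with $|Z_1|=O(f)$ and $g(\gamma',Z_1)=f+O(f^2)$. For large $C'$ and small $f$, two applications of the inequality give $\exp Z\in D(l,f)$.

Write $\gamma'=\tau+\mathbf v$, so that $|\mathbf v|^2\ge3/4$. The vector $\mathbf v-|\mathbf v|^2\tau$ is $g^R$-orthogonal to $\gamma'$, and $g(\gamma',\cdot)$ takes the value $2|\mathbf v|^2$ on it. So this functional has norm bounded below on the normal space. The allowed $Z$ therefore fill a three-dimensional cap of height $\asymp f$ and radius $\asymp\sqrt f$, whose volume is $\asymp f^2$. For small $Z$ the map $(l',Z)\mapsto\exp Z$ is injective, with Jacobian bounded below. $\square$

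### 2.3 Exponential blueshift

By (7), a geodesic of large affine length is accompanied by a curve of large proper length. A finite age therefore bounds affine lengths, and this forces the energy to grow.

**10. Proposition.** *If $p$ is compactly determined and $T<\infty$, then (3) holds.*

*Proof.* Take $Q=\mathcal L_p$ and $\delta=f_0$. The delayed copy of a segment in $\mathcal L_p$ lies in $I^-(p)$ and in the compact set $Q'=\bigcup_{0\le t\le f_0}\Phi_{-t}\mathcal L_p$. Its part in $I^+(\mathcal S)$ has proper length at most $T$. The rest lies in $Q'-I^+(\mathcal S)$, a compact subset of $M^{\rm in}$, and has bounded length by (B). So (7) gives a constant $\Sigma$ such that, for all segments in $\mathcal L_p$,
$$\varepsilon(l_1)\int_{l_1}^{l_2}\frac{dl}\varepsilon\le\Sigma .$$
With (4) this yields $1/\varepsilon(l_2)\le(1+A\Sigma)/\varepsilon(l)$ for $l_1\le l\le l_2$. Integrating in $l$,
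$$\frac{l_2-l_1}{\varepsilon(l_2)}\le\frac{(1+A\Sigma)\Sigma}{\varepsilon(l_1)} .$$
Thus the energy at least doubles over every interval of length $2(1+A\Sigma)\Sigma$. Together with (4) this is (3). $\square$

Next we move a blueshifted generator off the horizon, keeping track of how far it has been moved. The construction is the classical one of Lyapunov and Perron.

**11. Proposition.** *Let a future inextendible generator stay in a compact $Q\subset\mathcal H$ and have $\limsup l^{-1}\ln\varepsilon>0$. Then $I^-(Q)$ contains a captured null geodesic with $\lim l^{-1}\ln\varepsilon>0$ and $\varepsilon\ge c/\rho$.*

*Proof.* Let $\pi:\mathcal N\to M$ be the bundle of null vectors with $g(v,\tau)=-1$. Let $\Psi_l$ be the geodesic flow on it in the parameter $l$. Averaging along suitable long segments of the generator gives an invariant probability measure, supported over $Q$, for which the mean of $k$ is positive.

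By the theorems of Birkhoff and Oseledets [13], its support contains an orbit $v(l)=\gamma'(l)$ with two properties. First, $l^{-1}\ln\varepsilon\to\kappa>0$; we normalize $\varepsilon(0)=1$. Second, the orbit is Lyapunov regular. That is, let $Y(l,l')$ be the differential of $\Psi_{l-l'}$ at $v(l')$. There is an invariant splitting of $T\mathcal N$ along the orbit into spaces $E_i$, with projections $\Pi_i$ and exponents $\lambda_i$, such that for each $\eta>0$
$$\|Y(l,l')\Pi_i\|\le C_\eta\, e^{\lambda_i(l-l')+\eta(l+l')},\qquad l,l'\ge0 .\tag{9}$$

Define a one-form on $\mathcal N$ by $\alpha_v(w)=g(v,\pi_*w)$. For the Jacobi field $J$ of a variation through null geodesics, $g(\dot\gamma,J)$ is constant. Hence
$$\alpha(Y(l,0)w)=\alpha(w)/\varepsilon(l).\tag{10}$$
Choose bounded vectors $w_l$ at $v(l)$ with $\alpha(w_l)=1$. Then
$$\varepsilon(l)=\alpha(Y(0,l)w_l)\le C\sum e^{(\eta-\lambda_i)l},$$
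where the sum is over those $i$ for which $\alpha|_{E_i}\ne0$. One of these exponents must be at most $-\kappa$. So there is $w$ at $v(0)$ with $\alpha(w)=1$ and $|Y(l,0)w|\le C_\eta e^{(\eta-\kappa)l}$ for every $\eta>0$.

We now construct a true orbit close to this linearized one. Pick $\beta\in(\kappa,2\kappa)$ with all $\lambda_i\neq-\beta$. Pick $\eta$ smaller than $(2\kappa-\beta)/4$ and than all $|\lambda_i+\beta|$. In Riemannian normal coordinates on $\mathcal N$ about $v(j)$ and $v(j+1)$, the map $\Psi_1$ reads $z\mapsto Y(j+1,j)z+R_j(z)$, where
$$R_j(0)=0,\qquad|R_j(z)-R_j(\tilde z)|\le C(|z|+|\tilde z|)\,|z-\tilde z| .$$
Let $\Pi$ be the sum of the $\Pi_i$ with $\lambda_i<-\beta$. Put $G(j,n)=Y(j,n)\Pi$ for $n\le j$, and $G(j,n)=Y(j,n)(\Pi-1)$ for $n>j$. By (9), $\|G(j,n)\|\le Ce^{-\beta(j-n)+2\eta n}$. The sequence $Y(j,0)w+y_j$, $j\ge j_0$, is an orbit of $\Psi_1$ if
$$y_j=\sum_{n\ge j_0}G(j,n+1)\,R_n\bigl(Y(n,0)w+y_n\bigr).$$
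On the unit ball of the norm $\sup_je^{\beta j}|y_j|$, the right side has norm at most $C\sum_{n\ge j_0}e^{(\beta+4\eta-2\kappa)n}$. Its Lipschitz constant there is at most $C\sum_{n\ge j_0}e^{(3\eta-\kappa)n}$. For large $j_0$ it is a contraction of the ball, and a solution exists.

This gives a null geodesic $\gamma_*(l)=\exp_{\gamma(l)}Z(l)$, defined for all large $l$, with
$$Z=\pi_*Y(l,0)w+O(e^{-\beta l}).$$
Its energy is comparable with $\varepsilon$, because $k(\gamma_*')-k(\gamma')$ is integrable. Write $\Phi_{1/(2\varepsilon)}\gamma_*(l)=\exp_{\gamma(l)}\tilde Z$. By (10),
$$g(\gamma',\tilde Z)=\frac1{2\varepsilon}+O(e^{-\beta l}),\qquad|\tilde Z|^2=O(e^{-\beta l}).$$
Since $e^{-\beta l}=o(1/\varepsilon)$, lemma 9(i) shows that for large $l$ this point lies in $I^-(\gamma(l+a))\subset I^-(Q)\subset M^{\rm in}$. So $\gamma_*$ is captured, and $\rho\ge1/(2\varepsilon)$ on it. $\square$

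### 2.4 Horizons of infinite age

Now the abundance of proper time can be used directly. By (8), a particle that still has a unit of proper time before the horizon cannot be close to it unless its energy is large.

**12. Proposition.** *If $p$ is compactly determined and $T=\infty$, then $\mathcal L_p$ contains a captured timelike geodesic, normal to $\mathcal S$, which satisfies (2).*

*Proof.* Let $d(x)$ be the Lorentzian distance from $\mathcal S$ to $x\in M^{\rm in}$. It is lower semicontinuous, and on $I^+(\mathcal S)\cap M^{\rm in}$ it is realized by geodesics normal to $\mathcal S$ [12, theorem 14.44]. Choose $p_j\ll p$ with $d(p_j)\to\infty$, and let $\gamma_j$ be such geodesics ending at $p_j$, with $m=1$.

They lie in $\mathcal L_p$, and their initial velocities are unit normals over the compact set $\mathcal L_p\cap\mathcal S$. Pass to a subsequence for which these converge, and let $\gamma$ be the future inextendible geodesic with the limiting initial velocity. On compact parts of its domain $\gamma_j\to\gamma$ in $C^1$, so $\gamma\subset\mathcal L_p$.

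Fix $s$ in this domain. For large $j$ the segment $\gamma_j$ extends to $s+1$, so (8) gives $\Phi_{c_*/\varepsilon_j}\gamma_j(s)\ll p$. In the limit,
$$\Phi_{c_*/\varepsilon}\gamma(s)\in\overline{I^-(p)} .$$
Therefore $\gamma(s)\ll p$ and $\rho\ge c_*/\varepsilon$. Thus $\gamma$ is captured and $\varepsilon\to\infty$. By semicontinuity, $d(\gamma(s))=s$.

If $\gamma$ is incomplete, then $\int\varepsilon^{-3}dl\le\int ds<\infty$. If it is complete, consider for large $s$ the sets $D(l(s),c_*/\varepsilon)\subset\mathcal L_p$, with $a\le1$. By (8), each of their points lies to the future of $\gamma(s-1)$. It also lies to the past of $\gamma(s+1)$, so $|d-s|\le1$ there. A given point thus belongs to these sets only for $s$ in an interval of length 2. By lemma 9(ii), for large $s_0$,
$$\int_{l(s_0)}^\infty\frac{dl}{\varepsilon^3}=\int_{s_0}^\infty\frac{ds}{\varepsilon^2}\le\frac{2C}{c_*^2}\operatorname{vol}\mathcal L_p .\qquad\square$$

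*Proof of Theorem 3.* Part (b) is proposition 12. Let $T<\infty$, so that (3) holds by proposition 10. A generator ending at $p$ lies in the compact set $Q=\mathcal L_p\cap\mathcal H$. A past limit point of its velocities is tangent to a null geodesic which stays in $Q$ for all $l$. By (3) this geodesic satisfies the hypothesis of proposition 11. The resulting captured geodesic obeys (2). It lies in $I^-(Q)\subset I^-(p)$, and eventually in $I^+(\mathcal S)$. $\square$

### 2.5 Photons near generators that have no boost

Without a boost, linearization gives no growth. Instead we start at various times and take the light rays that make the most rounds before the horizon, in the spirit of Aubry–Mather theory. The thin tubes between these rays and their delayed copies overlap only boundedly often. A tube has thickness proportional to $1/\varepsilon$, and the volume available near the horizon tends to zero. In four dimensions this is just enough to make $\varepsilon$ unbounded.

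**13. Proposition.** *If $K\subset\mathcal H$ is isolated and circulates, then there is a captured null geodesic with unbounded energy whose limit points all lie in $K$.*

*Proof.* **Step 1: the neighbourhood.** Let $U$ be a compact isolating neighbourhood of $K$ in $\mathcal H$ to which $\psi$ extends continuously. By achronality, for small $t_0$ the map $(x,t)\mapsto\Phi_{-t}x$ is a homeomorphism of $U\times[-t_0,t_0]$ onto a neighbourhood $V$ of $K$. Call $t$ the *depth*, and extend $\psi$ to $V$ independently of it. For a curve $\mu$ in $V$, let $[\mu]$ be the total increment of $\psi$. For causal curves of $l$-length $L$ we have $|[\mu]|\le C_0(L+1)$.

Apply lemmas 7 and 9 with $Q=V$. Take $a$ so small that each ball of radius $4a$ centred in $K$ lies in $\operatorname{Int}V$ and is mapped by $\psi$ into an arc shorter than $1/2$. Let $N$ be the part of $V$ at depths in $(0,t_1]$, where $t_1<\min(t_0,f_0,1/C)$. Write $K_\theta=\Phi_{-\theta}K$, and let $K^0_\theta$ be its part where $\psi=0$. Let $2c_0>0$ be the least increment of $\psi$ on null arcs of unit $l$-length in $K$.

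If $t_1$ is small, the following holds.

> (P) A causal curve in $N$ with both ends in $\bigcup_\theta K_\theta$ stays within distance $a$ of $K$, and each of its unit arcs has increment at least $c_0$.

Otherwise take counterexamples with $t_1\to0$, and put $l=0$ at the offending point or arc. A subsequence converges locally uniformly to a causal curve in $U$, possibly a single point, again parametrized by $l$. If the limit is inextendible in both directions, it lies in $K$ by isolation. If not, it has an end in $K$, and it lies in $K$ because $\mathcal H$ contains no broken null geodesic. Either way we have a contradiction.

By (B) we can choose $\theta_0<t_1/3$ so that no future directed causal curve from $K_\theta$, $0<\theta\le3\theta_0$, meets $\Phi_{-t_1}U$. As long as such a curve stays in $V\cap M^{\rm in}$, it stays at depths less than $t_1$.

**Step 2: the optimal rays.** For $0<\eta<\theta_0\le\theta\le3\theta_0$ put
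$$W(\theta)=\max\{[\mu]:\ \mu\text{ is a causal curve in }N\text{ from }K^0_\theta\text{ to }K_\eta\}.$$
The maximum is attained, by (B) and the limit curve theorem. Let $\gamma_\theta$ be a maximizer and $l_\theta$ its $l$-length. By step 1 it lies in $\operatorname{Int}N$. The function $W$ is nondecreasing, since a curve can be preceded by a segment of a $\tau$-line.

> (I) If a causal curve in $\operatorname{Int}N$ ends on $K_\eta$ and is not a null geodesic, then another causal curve in $N$ with the same initial point ends on $K_\eta$ and has a larger increment.

Indeed, deform it slightly into a timelike curve with the same ends [5, proposition 4.5.10]. Then move its end point within $K_\eta$ in the direction of increasing $\psi$. In particular, each $\gamma_\theta$ is a null geodesic. We normalize its initial energy to 1.

Consider the delayed copy, with $\delta=\theta_0$, of a geodesic in $K$ starting at $\psi=0$. It stays in $N$ and has unbounded increment. For small $\eta$, any given initial part of it can be joined to $K_\eta$ along $\tau$. So $W(\theta_0)\to\infty$ as $\eta\to0$, and $l_\theta\to\infty$ uniformly in $\theta$.

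Consequently any sequence of maximizers with $\eta\to0$ has a subsequence converging to a future inextendible null geodesic in $\overline N$. The limit starts in $M^{\rm in}$. If it met $\mathcal H$, it would stay there and be part of a generator, which cannot leave $\mathcal H$ to the past. So it is captured. Its limit set is a union of inextendible null geodesics in $U$. Hence this set lies in $K$ and contains a point $x$ with $\psi(x)=0$.

Fix $\eta_j\to0$ along which $\gamma_{3\theta_0}$ converges, and take such a point $x$. Points near $x$ can be reached from $\Phi_{-\theta_0}x$ by timelike curves in $V$ with increment at least $-1$. For some fixed $l_1$ and all large $j$, the point $\gamma_{3\theta_0}(l_1)$ is one of these points. Continuing along $\gamma_{3\theta_0}$ gives a competitor for $W(\theta_0)$. Therefore
$$W(3\theta_0)-W(\theta_0)\le\Delta,\tag{11}$$
with $\Delta$ independent of $j$. From now on $\eta=\eta_j$.

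**Step 3: overlap of the tubes.** Let $\theta$ run over the $n$ values $\theta_0(1+i/n)$, $0\le i<n$, and let $\theta_0/n\le\delta\le\theta_0$. The delayed copy $\gamma_\theta^\delta$ starts on $K^0_{\theta+\delta}$ and stays in $N$, so its delay $f$ is less than $t_1<1/C$. For $0\le l\le l_\theta-a$, let $D_\theta(l)$ be the set $D(l,f)$ of lemma 9 for $\gamma_\theta$. By step 1 it lies in $\operatorname{Int}N$.

Let $F(z)$ be the supremum of $[\mu]$ over causal curves in $N$ from $z$ to $K_\eta$. For $z\in D_\theta(l)$, follow $\gamma^\delta_\theta$ up to $l$, and then go to $z$ by a timelike curve inside the ball of lemma 9. The increment $b$ of this curve satisfies
$$b\equiv\psi(z)\pmod 1,\qquad\bigl|\,b-[\gamma_\theta|_{[0,l]}]\,\bigr|<\tfrac12,\tag{12}$$
and
$$W(\theta)<b+F(z)\le W(\theta+\delta).\tag{13}$$
The second inequality follows from the definition of $W$. For the first, go from $z$ to $\gamma_\theta(l+a)$ by a timelike curve inside the ball and continue along $\gamma_\theta$. This curve has increment $W(\theta)-b$, and (I) applies to it.

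Now fix $z$. By (11)–(13), $b$ takes at most $\Delta+1$ values. For each of them, the $\theta$ satisfying (13) differ from one another by less than $\delta$, since $W$ is monotone. So there are at most $2n\delta/\theta_0$ such $\theta$. For given $b$ and $\theta$, (12) and (P) confine $l$ to an interval of bounded length. Thus
$$\frac1n\sum_\theta\operatorname{meas}\{l:\ z\in D_\theta(l)\}\le C_1\delta,\tag{14}$$
with $C_1$ independent of $z,j,n,\delta$.

Further, $b\ge c_0l-\mathrm{const}$. By (B), causal curves in $N$ from $\bigcup_{\theta_0\le\theta\le3\theta_0}K_\theta$ to a given compact subset of $M^{\rm in}$ have bounded increments. So the sets $D_\theta(l)$ with $l\ge L$ avoid any given compact subset of $M^{\rm in}$ once $L$ is large. As $\operatorname{vol}N<\infty$, they lie in a set of volume $v(L)$, where $v(L)\to0$ independently of $j,n,\delta$.

Integrate (14) over this set and apply lemma 9(ii). Where $s<1/\delta$ we have $f\ge\delta/((1+B)\varepsilon)$. Hence
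$$\frac1n\sum_\theta X_\theta(L,\delta)\le C_2\,v(L),\qquad X_\theta(L,\delta)\equiv\delta\int_{\substack{L\le l\le l_\theta-a\\ s<1/\delta}}\frac{dl}{\varepsilon^2}.\tag{15}$$

**Step 4: choice of the ray.** For $r=1,2,\dots$ choose $L_r$ with $C_2v(L_r)\le4^{-r}$, and put $\delta_r=\min(\theta_0,\frac12e^{-AL_r})$. By (4), $s(L_r)\le1/(2\delta_r)$ on all our geodesics. Given $j$, take $n\ge\theta_0/\min_{r\le j}\delta_r$. By (15), the mean over $\theta$ of $\sum_{r\le j}2^rX_\theta(L_r,\delta_r)$ is at most 1. So some maximizer has $X_\theta(L_r,\delta_r)\le2^{-r}$ for all $r\le j$.

By step 2, a subsequence of these maximizers converges to a captured null geodesic $\gamma$ with limit set in $K$. If $\gamma$ is incomplete, then $\int^\infty dl/\varepsilon<\infty$ and $\varepsilon$ is unbounded. If it is complete, Fatou's lemma gives, for every $r$,
$$\delta_r\int_{1/(2\delta_r)}^{1/\delta_r}\frac{ds}\varepsilon\le2^{-r}.$$
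So $\varepsilon\ge2^{r-1}$ somewhere on $\gamma$. $\square$

### 2.6 A time machine with slow blueshift

One might expect every compactly determined horizon to be preceded by an incomplete captured geodesic, as in Example 1. This is false. Consider
$$ds^2=2e^{-z}\,du\,dx-u^5e^{-2z}\,dx^2+e^{2z}\,dy^2+dz^2,\tag{16}$$
with $\partial_u$ future directed. Let $x,y$ be coordinates along the eigenvectors of $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, whose eigenvalues are $e^{\pm\lambda}$. Take the quotient by the integer lattice in this plane and by the isometry $(x,y,z)\mapsto(e^\lambda x,e^{-\lambda}y,z+\lambda)$. The levels of $u$ become compact.

Since $g^{uu}=u^5$, the region $u<0$ is globally hyperbolic and cannot be re-entered. For $u>0$ the $x$-lines are timelike and recurrent, so every point there lies on a closed timelike curve. Restrict to $|u|<1$ and, if inextendibility is desired, multiply the metric by a function of $u$ which equals 1 for $|u|\le\frac12$ and makes the scalar curvature diverge as $|u|\to1$. We obtain a time machine with the compact horizon $u=0$, near which the metric is (16).

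**14. Proposition.** *In this time machine every captured geodesic has $\varepsilon\le l^{15/16+o(1)}$, and is therefore future complete.*

*Proof.* Put $r=-u$ and $P=-p_u$. We have $P>0$, since $P=0$ only on the $u$-lines, which cross the horizon. The Hamiltonian $H$ is given by
$$2H=u^5p_u^2+2e^zp_up_x+e^{-2z}p_y^2+p_z^2=-m^2 .$$
The direction of a captured geodesic tends to that of the generators, on which $P\ne0$. So $P\asymp\varepsilon$, and we may replace $l$ by $\ell=\int P\,ds$. Put
$$\zeta=p_z/P,\qquad q=(e^{-2z}p_y^2+p_z^2+m^2)/P^2\ \ge\ \zeta^2 .$$
Eliminate $p_x$ from Hamilton's equations by means of the mass shell. With a prime now denoting $d/d\ell$, they give
$$r'=-\tfrac12(r^5+q),\qquad(\ln P)'=\tfrac52r^4,\qquad\zeta'\le\tfrac32q-\tfrac12r^5-\tfrac52r^4\zeta .\tag{17}$$

Since $r\to0$, the first equation gives $R(\ell)\equiv\int_\ell^\infty r^5\le2r$ and $\int_\ell^\infty\zeta^2\le2r$. By the Cauchy–Schwarz inequality, $\int_\ell^\infty r^4|\zeta|\le2r^{5/2}$. Also, by (17),
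$$(3r+\zeta)'\le-2r^5-\tfrac52r^4\zeta .$$
Integrating to infinity along a sequence on which $\zeta\to0$, we get
$$2R\le3r+\zeta+5r^{5/2}.$$

The interval $[\ell,\ell+r(\ell)^{-2}]$ contains a point where $|\zeta|\le\sqrt2\,r(\ell)^{3/2}$, and $R$ changes by at most $r(\ell)^3$ over it. Applying the last inequality at that point gives $R\le(\frac32+o(1))\,r$. Hence
$$(R^{-4})'=4(r/R)^5\ge4\left(\tfrac23\right)^5-o(1),\qquad\text{so}\qquad R\le\Bigl(4\left(\tfrac38\right)^{5/4}+o(1)\Bigr)\ell^{-1/4}.$$
Integration by parts now yields $\int_1^Lr^5\ell^{1/4}d\ell\le\bigl((\frac38)^{5/4}+o(1)\bigr)\ln L$. By Hölder's inequality,
$$\int_1^Lr^4\,d\ell\le\Bigl(\int_1^Lr^5\ell^{1/4}d\ell\Bigr)^{4/5}(\ln L)^{1/5}\le\bigl(\tfrac38+o(1)\bigr)\ln L .$$
By (17), $P\le\ell^{15/16+o(1)}$. Consequently $s=\int d\ell/P$ diverges. $\square$

## References

1. S. Krasnikov, Time machines with the compactly determined Cauchy horizon, Phys. Rev. D **90**, 024067 (2014); arXiv:1405.2277.
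2. S. W. Hawking, Phys. Rev. D **46**, 603 (1992).
3. M. S. Morris, K. S. Thorne and U. Yurtsever, Phys. Rev. Lett. **61**, 1446 (1988).
4. S. V. Krasnikov, Class. Quantum Grav. **11**, 2755 (1994).
5. S. W. Hawking and G. F. R. Ellis, *The Large Scale Structure of Space-Time* (Cambridge University Press, 1973).
6. E. Minguzzi, Completeness of Cauchy horizon generators, arXiv:1406.5909.
7. E. Minguzzi, The boundary of the chronology violating set, arXiv:1603.08190.
8. P. T. Chruściel and J. Isenberg, On the dynamics of generators of Cauchy horizons, arXiv:gr-qc/9401015.
9. B. S. Kay, M. J. Radzikowski and R. M. Wald, Commun. Math. Phys. **183**, 533 (1997).
10. Y. Carrière and L. Rozoy, Sémin. Théor. Spectr. Géom. **12**, 19 (1993–1994).
11. A. N. Bernal and M. Sánchez, Commun. Math. Phys. **243**, 461 (2003).
12. B. O'Neill, *Semi-Riemannian Geometry* (Academic Press, 1983).
13. L. Barreira and Ya. Pesin, *Nonuniform Hyperbolicity* (Cambridge University Press, 2007).
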